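\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Geometrical scaling after final state interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow a gluon spectrum that obeys geometrical scaling through an arbitrary
amount of rescattering. The evolution is given by the conformal Boltzmann
equation in the relaxation time approximation, for a fireball with Gubser
symmetry. In this model we prove that the multiplicity keeps its saturation
exponent, whereas the spectrum converges at high energies to a new scaling law.
The quantity that scales is $dN/d^3p$ rather than $E\,dN/d^3p$, the volume
replaces the transverse area, and the exponent $\lambda$ becomes
$4\lambda/(6+\lambda)$. We find the scaling function in closed form, bound the
error, and show that the law survives freeze-out into massive hadrons.
\end{abstract}

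\section{Introduction}

Charged particle spectra measured at different LHC energies are described
approximately by one function of one variable \cite{P11,MP}:
\begin{equation}
\frac{dN}{dy\,d^2p_{\rm T}}=R^2F(\tau),\qquad
\tau=\frac{p_{\rm T}^2}{Q_0^2}\left(\frac{p_{\rm T}}{W}\right)^{\lambda}.
\label{GS}
\end{equation}
Here $W=10^{-3}\sqrt s$, $Q_0\sim1$~GeV, $\lambda\approx0.3$, and $R$ is the
transverse size. This geometrical scaling (GS) implies
$dN/dy\propto W^{2\lambda/(2+\lambda)}$. Its explanation in Ref.~\cite{P11},
and in later refinements \cite{PF}, refers to gluons at the moment of
production. Ref.~\cite{P11} leaves two problems open: the shape of $F$, and the
extent to which collective expansion erases GS.

In this paper we extend the scaling law to all orders in final state
rescattering, and solve both problems in a kinetic model with longitudinal and
radial expansion. Let $Q\propto W^{\lambda/(2+\lambda)}$ be the saturation scale
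and $\kappa\propto QR$ the opacity. Equation~(\ref{GS}) is recovered for
$\kappa\to0$. For every $\kappa$ we prove that
\begin{equation}
\frac{dN}{dy}\asymp Q^2R^2,\qquad
\langle p_{\rm T}\rangle\asymp Q\,(1+\kappa)^{-1/3},
\label{all}
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between positive
constants. For $\kappa\to\infty$ we prove that
\begin{equation}
\frac{dN}{dy\,d^2p_{\rm T}}\simeq R^3p_*\,G\!\left(\frac{p_{\rm T}}{p_*}\right),
\qquad p_*\sim{\rm const}\left(\frac{Q^2}{R}\right)^{1/3},
\label{new}
\end{equation}
with a relative error $O(\kappa^{-2/3})$ in the integrated norm. The function
$G$ is explicit. It depends neither on the initial scaling function nor on the
viscosity.

Several parts of this picture have been seen before. The reduction of the
Boltzmann equation under Gubser symmetry \cite{Gubser} is due to Denicol
\emph{et al.} \cite{Denicol}. The law $dN/dy\propto Q^2R^2$ after thermalization
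was obtained in Ref.~\cite{GMS} from the Bjorken attractor, assuming that
entropy is conserved afterwards. The opacity dependence of the transverse energy
was studied numerically and by scaling arguments in Refs.~\cite{KWW,ASW}. The
relation $\langle p_{\rm T}\rangle^3\propto dN/dy$ for an ideal conformal fluid
is known \cite{GGLO,Rocha}, and Ref.~\cite{Rocha} computes these two quantities
for ideal Gubser flow at vanishing freeze-out temperature. Together these works
suggest the exponents in (\ref{all}). A nearly universal shape of spectra in
$p_{\rm T}/\langle p_{\rm T}\rangle$ has been found in data and in simulations
\cite{Muncinelli}. To our knowledge the law (\ref{new}) for the whole spectrum,
its derivation from saturation initial conditions with a controlled error, and
the bounds (\ref{all}) uniform in opacity are new.

In Sect.~\ref{init} we recall GS and specify the initial state. In
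Sect.~\ref{any} we obtain the final spectrum at arbitrary opacity, and in
Sect.~\ref{opaque} we prove (\ref{all}) and (\ref{new}). Hadrons and the
dependence on atomic number are treated in Sect.~\ref{HI}. Conclusions are given
in Sect.~\ref{concl}.

\section{Geometrical scaling in the initial state}
\label{init}

In deep inelastic scattering GS expresses the fact that the small $x$ gluon
density has a single scale, $Q_{\rm s}^2(x)\propto x^{-\lambda}$ \cite{GBW,SGK}.
A gluon produced at mid rapidity probes $x=p_{\rm T}/\sqrt s$. Following
Ref.~\cite{MP}, define
\begin{equation}
Q=Q_0\left(\frac{W}{Q_0}\right)^{\lambda/(2+\lambda)},\qquad
\text{so that}\qquad \tau=\left(\frac{p_{\rm T}}{Q}\right)^{2+\lambda}.
\label{Q}
\end{equation}
Then (\ref{GS}) says that the spectrum is a function of $p_{\rm T}/Q$.

We assume that this holds at each transverse position $r$. At proper time
$t=0^+$ the rapidity $y$ of a gluon equals its space-time rapidity $\eta$, and
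\begin{equation}
\frac{dN_0}{dy\,d^2r\,d^2p_{\rm T}}=F_0\!\left(\frac{p_{\rm T}}{Q(r)}\right),
\qquad Q(r)=\frac{Q}{1+r^2/R^2}.
\label{ic}
\end{equation}
This profile is the one singled out by conformal symmetry \cite{GubserBK}. The
function $F_0\ge0$ is arbitrary, except that
\[
M_j=\int d^2x\,|x|^jF_0(|x|),\qquad j=0,1,
\]
are finite and positive. Integrating (\ref{ic}) over $r$ gives (\ref{GS}), with
$dN_0/dy=\pi R^2Q^2M_0$. From now on $dN$ denotes the $p_{\rm T}$ distribution
per unit rapidity and $N$ its integral.

\section{Geometrical scaling at arbitrary opacity}
\label{any}

We let the gluons evolve according to \cite{AW}
\begin{equation}
p^\mu\partial_\mu f=-\frac Tc\,(p\cdot U)
\left[f-f_{\rm B}\!\left(\frac{p\cdot U}{T}\right)\right],\qquad
f_{\rm B}(x)=\frac1{e^x-1}.
\label{RTA}
\end{equation}
The constant $c$ is five times the ratio of shear viscosity to entropy density.
The velocity $U$ and the temperature $T$ follow from Landau matching. With $\nu$
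internal states, the equilibrium energy and number densities are $b_4T^4$ and
$b_3T^3$, where $b_4=\nu\pi^2/30$ and $b_3=\nu\zeta(3)/\pi^2$. Constants implied
by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $F_0$, $c$ and $\nu$.

Introduce coordinates $\sigma,\theta$ by
$t\pm r=R\tan\frac12(\sigma\pm\theta)$, and put
\[
a=\sin\sigma,\qquad \chi=\cos\sigma+\cos\theta .
\]
Then $t=Ra/\chi$, $r=R\sin\theta/\chi$, and the Minkowski metric is
\begin{equation}
\frac{R^2}{\chi^2}\left(d\sigma^2-d\theta^2-\sin^2\theta\,d\phi^2-a^2d\eta^2\right).
\label{metric}
\end{equation}
Equation~(\ref{RTA}) is Weyl covariant \cite{Denicol}, so we may drop the
prefactor. The transverse plane becomes a unit sphere. Let $\boldsymbol\ell$ be
the momentum along the sphere and $w$ the momentum conjugate to $\eta$. Both
$\ell=|\boldsymbol\ell|$ and $w$ are conserved between collisions. In the frame
at rest on the sphere a gluon has momentum $\boldsymbol k=(\boldsymbol\ell,w/a)$
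and energy $\epsilon=|\boldsymbol k|$. We write $v=w/(a\epsilon)$ and
$v_\theta=k_\theta/\epsilon$ for two components of its velocity. The physical
momentum and temperature in this frame are $\chi\boldsymbol k/R$ and
$T=\chi\Theta/R$.

Let $m_\sigma=\nu f\,d^2\ell\,dw/(2\pi)^3$ be the momentum distribution per unit
$\eta$ and solid angle. At $\sigma=0$ we have $\chi=2/(1+r^2/R^2)$, so
(\ref{ic}) becomes
\[
m_0=F_0(\ell/K)\,\delta(w)\,d^2\ell\,dw,\qquad K=QR/2 .
\]
This is invariant under rotations of the sphere, and we consider the solution
with the same symmetry. It obeys
\begin{equation}
\partial_\sigma m=-\omega\,(m-m^{\rm eq}),\qquad \omega=\Theta(\sigma)/c,
\label{red}
\end{equation}
where $m^{\rm eq}$ corresponds to $f=f_{\rm B}(\epsilon/\Theta)$. This is the
equation of Ref.~\cite{Denicol}, whose de Sitter time $\rho$ satisfies
$\cosh\rho=1/a$. The number and the energy are
\[
n=\int dm,\qquad E=\int\epsilon\,dm=b_4c^4a\,\omega^4,\qquad
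n_{\rm eq}=b_3c^3a\,\omega^3 .
\]
We define the opacity by $\kappa^3=\lim_{\sigma\to0}a\omega^4$, that is
\begin{equation}
\kappa=\frac{QR}{2}\left(\frac{M_1}{b_4c^4}\right)^{1/3}.
\end{equation}
In particular $n(0)=K^2M_0\asymp\kappa^2$.

Let $\langle\cdot\rangle$ be the average with weight $\epsilon\,dm/E$, and let
$z=\langle v^2\rangle$. At fixed $\ell$ and $w$ one has
$\epsilon'=-v^2\epsilon\cot\sigma$ and $(v^2)'=-2v^2(1-v^2)\cot\sigma$, where a
prime on a function denotes $d/d\sigma$. Hence (\ref{red}) gives
\begin{equation}
E'=-zE\cot\sigma,\qquad
z'=-\omega\left(z-\tfrac13\right)-B\cot\sigma,
\label{mom}
\end{equation}
with $B=2z-z^2-\langle v^4\rangle$. Since $z^2\le\langle v^4\rangle\le z$, we
have $0\le B\le\frac12$. By (\ref{mom}), $E$ does not increase for
$\sigma\le\pi/2$, and $aE$ does not increase for $\sigma\ge\pi/2$. Therefore
\begin{equation}
a\omega^4\le\kappa^3\quad(\sigma\le\pi/2),\qquad
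a^2\omega^4\le\kappa^3\quad(\sigma\ge\pi/2).
\label{apriori}
\end{equation}

Equation~(\ref{red}) is solved by
\begin{equation}
m_\sigma=D(\sigma,0)\,m_0+\int_0^\sigma d\bar\sigma\,\omega(\bar\sigma)
D(\sigma,\bar\sigma)\,m^{\rm eq}_{\bar\sigma},\qquad
D(\sigma,\bar\sigma)=e^{-\int_{\bar\sigma}^\sigma\omega}.
\label{sol}
\end{equation}
To determine $\omega$, put $u=\kappa\sigma$, $a_\kappa(u)=\kappa\sin(u/\kappa)$
and $\mathcal E=E/E(0)$. Then $\omega/\kappa=(\mathcal E/a_\kappa)^{1/4}$, and
the energy moment of (\ref{sol}) reads
\begin{equation}
\mathcal E(u)=D(u,0)+\int_0^ud\bar u\;
\frac{\mathcal E(\bar u)^{5/4}}{a_\kappa(\bar u)^{1/4}}\,D(u,\bar u)\,
H\!\left(\frac{a_\kappa(\bar u)}{a_\kappa(u)}\right),
\label{volt}
\end{equation}
where $H(x)=\int_0^1\sqrt{1-v^2+x^2v^2}\,dv$. The singularity $a_\kappa^{-1/4}$
is integrable, and $H$ is bounded on compact subintervals of $0\le u<\pi\kappa$.
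The right hand side is therefore a contraction on short intervals as long as
$\mathcal E$ stays away from $0$ and $\infty$. This is guaranteed by
(\ref{apriori}) and by $\mathcal E\ge D(u,0)$. So there is a unique positive
continuous solution for $0\le\sigma<\pi$.

We now extract the spectrum. Consider a surface $\chi=\chi(\sigma)$, that is
$\cos\theta=\chi(\sigma)-\cos\sigma$, which exists where
$\chi(\sigma)<1+\cos\sigma$. It bounds a cap of solid angle
$2\pi(1-\cos\theta)$. Particles leave the cap because its rim moves and because
they move across the rim. Their number is
\begin{equation}
dN=2\pi\,d\sigma\,\left(a+\chi'+v_\theta\sin\theta\right)dm .
\label{flux}
\end{equation}
By boost invariance, yields per unit $\eta$ and per unit $y$ coincide. The
radial rapidity $\xi$ of the rest frame satisfies
$\chi\cosh\xi=1+\cos\sigma\cos\theta$ and $\chi\sinh\xi=a\sin\theta$, and
\begin{equation}
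p_{\rm T}^2=\frac{\chi^2}{R^2}
\left[(\epsilon\sinh\xi+k_\theta\cosh\xi)^2+k_\phi^2\right].
\label{pT}
\end{equation}
A surface of constant $t$ has $\chi=Ra/t$. As $t\to\infty$ we get
$\theta\to\pi-\sigma$, and both $\chi\cosh\xi$ and $\chi\sinh\xi$ tend to $a^2$.
Equations (\ref{apriori}) and (\ref{sol}) give
$n\lesssim\kappa^2+\kappa^3(1+|\ln a|)$, which is integrable. By dominated
convergence the final spectrum is, for any bounded continuous $\psi$,
\begin{equation}
\int\psi\,dN=2\pi\int_0^\pi a\,d\sigma\int dm_\sigma\,(1+v_\theta)\,
\psi\!\left(\frac{a^2\epsilon\,(1+v_\theta)}{R}\right).
\label{final}
\end{equation}
No freeze-out condition has been imposed. The reason is that $t=\infty$ is a
regular null surface of the rescaled metric, a fact familiar from conformal
collider physics \cite{HM} and used for an expanding fluid in Ref.~\cite{det}.

The distribution of $\boldsymbol k/K$, divided by $K^2$, depends on $Q$ and $R$
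only through $\kappa$. Thus (\ref{final}) has the form
$dN/d^2p_{\rm T}=R^2\Phi(p_{\rm T}/Q,\kappa)$, which extends (\ref{GS}) to all
opacities. Using $\langle v_\theta\rangle=0$ and
$\langle v_\theta^2\rangle=(1-z)/2$ we also obtain
\begin{equation}
N=2\pi\int_0^\pi a\,n\,d\sigma,\qquad
N\langle p_{\rm T}\rangle=\frac\pi R\int_0^\pi a^3(3-z)\,E\,d\sigma .
\label{NE}
\end{equation}

Suppose first that $\kappa$ is bounded. Then (\ref{apriori}) gives
$\int_0^\pi\omega\,d\sigma\lesssim\kappa^{3/4}$, so $D$ is bounded below. Hence
\[
\kappa^2\lesssim n\lesssim\kappa^2(1+|\ln a|),\qquad
\kappa^3\lesssim E\lesssim\kappa^3/a,
\]
and (\ref{NE}) proves (\ref{all}) for bounded $\kappa$. Moreover, (\ref{sol})
gives $\int|dm_\sigma-dm_0|\lesssim\kappa^{11/4}+\kappa^3(1+|\ln a|)$. Free
streaming, $m_\sigma=m_0$, leaves the spectrum unchanged, so
\begin{equation}
\int|dN-dN_0|\lesssim\kappa^{3/4}N_0 .
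\end{equation}
Ordinary GS is therefore the transparent limit. At fixed $R$, however, $\kappa$
grows without bound with the energy.

\section{Geometrical scaling in opaque collisions}
\label{opaque}

Let $\kappa\ge15$. Denote by $\omega_*$ and $\Theta_*$ the values at
$\sigma=\pi/2$, and define
\begin{equation}
p_*=2\Theta_*/R=2\,T(t=R,\,r=0).
\end{equation}
Put $h=(\kappa a)^{2/3}$, and let $I=[\sigma_0,\pi-\sigma_0]$ be the interval on
which $h\ge6$. We call the two remaining intervals the early and the late layer.
Each has length $\lesssim1/\kappa$, and $a\lesssim1/\kappa$ on both.

\paragraph{The temperature.}
The quantity $\Lambda=\omega a^{1/3}$ would be constant in an ideal fluid. From
(\ref{mom}),
\begin{equation}
(\ln\omega)'=-\tfrac14(1+z)\cot\sigma,\qquad
(\ln\Lambda)'=\tfrac14\left(\tfrac13-z\right)\cot\sigma .
\label{Lam}
\end{equation}
Since $z(0)=0$ and $B\ge0$, we have $z\le\frac13$ for $\sigma\le\pi/2$, so
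$\Lambda$ does not decrease there. By (\ref{apriori}),
$\int_0^{1/\kappa}\omega\,d\sigma<1.34$. At $\sigma=1/\kappa$ this gives
$\Lambda^4=\kappa^3\mathcal Ea^{1/3}>0.26\,\kappa^{8/3}$. Consequently
\begin{equation}
\Lambda\ge\tfrac23\kappa^{2/3}\qquad\text{for }1/\kappa\le\sigma\le\pi/2 .
\label{low}
\end{equation}

We shall use the following comparison. Suppose that
$\Lambda\ge\frac12\kappa^{2/3}$, \emph{i.e.} $\omega\ge h/(2a)$, on an interval
$[\sigma_0,\sigma_1]\subset I$. Then on that interval
\begin{equation}
Y'\le-\omega Y+\frac Ma\quad\Longrightarrow\quad
Y\le\frac{C}{h},\qquad C=\max\{4M,\,6Y(\sigma_0)\},
\label{comp}
\end{equation}
for any absolutely continuous $Y\ge0$. Indeed $Y\le C/h$ at $\sigma_0$, and
\[
\left(\frac Ch\right)'+\omega\,\frac Ch\ge
\frac Ca\left(\frac12-\frac2{3h}\right)\ge\frac C{4a}\ge\frac Ma .
\]

Apply (\ref{comp}) to $Y=|z-\frac13|$, for which $M=\frac12$ and
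$Y(\sigma_0)\le\frac13$. We get $|z-\frac13|\le2/h$. Integrating (\ref{Lam})
from $\pi/2$ then yields
\begin{equation}
\left|\ln\frac{\Lambda}{\omega_*}\right|\le\frac3{4h}\le\frac18 .
\label{ideal}
\end{equation}
By (\ref{low}) this holds on $[\sigma_0,\pi/2]$. It continues to hold beyond
$\pi/2$ as long as $\Lambda\ge\frac12\kappa^{2/3}$. But it implies
$\Lambda\ge\frac23e^{-1/8}\kappa^{2/3}>\frac12\kappa^{2/3}$, so this condition
never fails. Thus (\ref{comp}) and (\ref{ideal}) are valid on all of $I$.
Finally (\ref{apriori}) gives $\Lambda(\sigma_0)\le6^{1/8}\kappa^{2/3}$, and so
\begin{equation}
\tfrac23\kappa^{2/3}\le\omega_*\le\tfrac32\kappa^{2/3}.
\label{omstar}
\end{equation}

\paragraph{The scale $p_*$.}
As $\kappa\to\infty$, $a_\kappa(u)/u\to1$ uniformly on bounded intervals of $u$,
where $\mathcal E$ lies between positive constants. By Gronwall's inequality the
solution of (\ref{volt}) converges there to the solution $\mathcal E_{\rm B}$ of
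the same equation with $a_\kappa(u)=u$, which describes Bjorken flow
\cite{Baym}. Now $\Lambda/\kappa^{2/3}=\mathcal E^{1/4}a_\kappa^{1/12}$. For
fixed $u>15$, (\ref{ideal}) shows that all limit points of
$\ln(\omega_*/\kappa^{2/3})$ lie within $\frac34u^{-2/3}$ of
$\ln(\mathcal E_{\rm B}^{1/4}u^{1/12})$. Letting $u\to\infty$, we see that the
limits
\[
\gamma=\lim_{\kappa\to\infty}\frac{\omega_*}{\kappa^{2/3}}
=\lim_{u\to\infty}\mathcal E_{\rm B}^{1/4}u^{1/12}
\]
exist and agree. Therefore
\begin{equation}
p_*=\bigl(\gamma+o(1)\bigr)\,c^{1/9}\left(\frac{M_1}{b_4}\right)^{2/9}
\left(\frac{2Q^2}{R}\right)^{1/3}.
\label{pstar}
\end{equation}

The pure number $\gamma$ can be bounded without numerical work. For Bjorken flow
put $g=(u^3\mathcal E_{\rm B})^{1/4}$, and let a dot denote $u\,d/du$. Equations
(\ref{mom}) become
\[
\dot{\mathcal E}_{\rm B}=-z\mathcal E_{\rm B},\qquad
\dot g=\tfrac14(3-z)g,\qquad \dot z=g\left(\tfrac13-z\right)-B,
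\]
with $0<z<\frac13$. Define $\alpha$ by $z=g/[3(g+\alpha)]$. Then
\begin{equation}
(1-3z)\,\frac{\dot\alpha}{\alpha}=\beta-\alpha,\qquad
\beta=\tfrac14(3-z)(1-3z)+2-z-\frac{\langle v^4\rangle}{z}.
\label{alpha}
\end{equation}
In (\ref{sol}), particles emitted at $\bar u<u$ have an energy distribution
proportional to $(1-v^2+v^2u^2/\bar u^2)^{-2}$, and the initial ones have $v=0$.
The distribution thus decreases with $|v|$. As
$\int_0^1v^2(v^2-\frac35)\,dv=0$, it follows that
$\langle v^4\rangle\le\frac35z$. Together with $\langle v^4\rangle\ge z^2$ this
gives $\frac{16}{15}\le\beta\le\frac{11}4$.

For $u\to0$, (\ref{sol}) gives $z\asymp g\asymp u^{3/4}$, so $\alpha$ stays away
from $0$ and $\infty$. If $\alpha$ were ever outside
$[\frac{16}{15},\frac{11}4]$, then (\ref{alpha}), followed towards smaller $u$,
would drive it to $0$ or $\infty$. Hence it always lies in this interval.
Integrating $d\ln\mathcal E_{\rm B}/dg=-4/(8g+9\alpha)$ shows that
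$\mathcal E_{\rm B}$ lies between the values of $(1+8g/(9\alpha))^{-1/2}$ at the
two end points. Since $\gamma^9=\lim g\,\mathcal E_{\rm B}^2$, we arrive at
\begin{equation}
\frac65\le\gamma^9\le\frac{99}{32},\qquad\text{so that}\qquad
1.02<\gamma<1.14 .
\label{gamma}
\end{equation}
The attractor constant of Ref.~\cite{GMS} is
$C_\infty=(5/4\pi)^{4/9}\gamma^4$. Its published numerical value, about $0.9$,
corresponds to $\gamma\approx1.08$.

\paragraph{The spectrum.}
Let $m^\infty$ be the equilibrium distribution with $\Theta=\Theta_*a^{-1/3}$,
and let $dN_\infty$ be the result of inserting it in (\ref{final}). Write
$\|m\|_j=\int\epsilon^j|dm|$. From (\ref{final}),
\begin{equation}
\int\left(1+\frac{p_{\rm T}}{p_*}\right)|dN-dN_\infty|\le
4\pi\int_0^\pi a\left(\|m-m^\infty\|_0+\frac{a^2}{\Theta_*}
\|m-m^\infty\|_1\right)d\sigma .
\label{split}
\end{equation}

Consider the layers first. In the early one $a\omega^4\le\kappa^3$. In the late
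one $a^2\omega^4$ is at most its value at $\pi-\sigma_0$, which is
$\lesssim\kappa^2$ by (\ref{ideal}) and (\ref{omstar}). So
$E\lesssim\kappa^2/a$ in both. Next use
\[
n'=-\omega(n-n_{\rm eq}),\qquad \omega\,n_{\rm eq}=b_3c^3a\omega^4 .
\]
This gives $n\lesssim\kappa^2$ in the early layer. The same bound persists on
$I$, where $n_{\rm eq}\lesssim\kappa^2$. In the late layer it gives
$n\lesssim\kappa^2(1+|\ln\kappa a|)$. For $m^\infty$ the number is
$\asymp\kappa^2$ and the energy is $\asymp\kappa^{8/3}a^{-1/3}$. Estimating $m$
and $m^\infty$ separately, we find that the layers contribute $O(1)$ to
(\ref{split}).

On $I$ let $\Delta=m-m^{\rm eq}$, so that
$\partial_\sigma\Delta=-\omega\Delta-\partial_\sigma m^{\rm eq}$. With
$x=\epsilon/\Theta$, (\ref{Lam}) gives
\[
\partial_\sigma f_{\rm B}=x\,\frac{df_{\rm B}}{dx}
\left[\tfrac14(1+z)-v^2\right]\cot\sigma .
\]
The bracket is at most $1$ in modulus. An integration by parts in $x$ then gives
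$\|\partial_\sigma m^{\rm eq}\|_0\le3n_{\rm eq}/a$ and
$\|\partial_\sigma m^{\rm eq}\|_1\le4E/a$.

Hence $Y_0=\|\Delta\|_0/\kappa^2$ satisfies the hypothesis of (\ref{comp}), with
$M$ and $Y_0(\sigma_0)$ bounded. So does $Y_1=\|\Delta\|_1/E$. Indeed $Y_1\le2$,
and the variation of the weight $\epsilon/E$ adds at most $Y_1/a$ to $Y_1'$, so
that $Y_1'\le-\omega Y_1+6/a$. We conclude that $Y_0,Y_1\lesssim1/h$.

The difference $m^{\rm eq}-m^\infty$ has a definite sign, because $f_{\rm B}$ is
monotonic. Its norms are thus the differences of the numbers and of the
energies, which are of relative order $1/h$ by (\ref{ideal}). Altogether, on
$I$,
\[
\|m-m^\infty\|_0\lesssim\frac{\kappa^2}{h},\qquad
\|m-m^\infty\|_1\lesssim\frac{\kappa^{8/3}}{a^{1/3}h}.
\]
The contribution of $I$ to (\ref{split}) is therefore
$\lesssim\kappa^{4/3}\int(a^{1/3}+a^2)\,d\sigma\lesssim\kappa^{4/3}$.

It remains to evaluate $dN_\infty$. In (\ref{final}) substitute
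$q=x(1+v_\theta)/2$, so that $p_{\rm T}=p_*a^{5/3}q$, and integrate over $x>q$.
With $L(q)=\int_q^\infty f_{\rm B}\,dx=-\ln(1-e^{-q})$ the result is
\[
\int\psi\,dN_\infty=\frac{\nu}{4\pi}(Rp_*)^3\int_0^\pi a\,d\sigma
\int_0^\infty q\,L(q)\,\psi(p_*a^{5/3}q)\,dq .
\]
Since $(Rp_*)^3\asymp\kappa^2$, we have proved our main result:
\begin{equation}
\int d^2p_{\rm T}\left(1+\frac{p_{\rm T}}{p_*}\right)
\left|\frac{dN}{d^2p_{\rm T}}-R^3p_*\,G\!\left(\frac{p_{\rm T}}{p_*}\right)\right|
\lesssim\frac{(Rp_*)^3}{\kappa^{2/3}},
\label{main}
\end{equation}
where
\begin{equation}
G(x)=-\frac{\nu}{8\pi^2}\int_0^\pi\frac{d\sigma}{\sin^{7/3}\sigma}\,
\ln\left[1-\exp\left(-\frac{x}{\sin^{5/3}\sigma}\right)\right].
\label{G}
\end{equation}

\paragraph{The scaling law.}
The function $G$ behaves as $x^{-4/5}$ at small $x$ and as $x^{-1/2}e^{-x}$ at
large $x$. Its moments are
\[
\int d^2x\,x^jG(x)=\frac{\nu}{4\sqrt\pi}\,\Gamma(j+2)\,\zeta(j+3)\,
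\frac{\Gamma(1+5j/6)}{\Gamma(3/2+5j/6)} .
\]
So, with relative errors $O(\kappa^{-2/3})$,
\begin{equation}
N=\frac{\nu\zeta(3)}{2\pi}(Rp_*)^3,\qquad
\langle p_{\rm T}\rangle=\frac{\sqrt\pi\,\zeta(4)\,\Gamma(11/6)}
{\zeta(3)\,\Gamma(7/3)}\,p_*\approx1.26\,p_* .
\label{two}
\end{equation}
These two moments are the ideal fluid quantities considered in
Ref.~\cite{Rocha}. Together with (\ref{omstar}) they complete the proof of
(\ref{all}).

At fixed $R$, Eq.~(\ref{GS}) would imply
$N\propto\langle p_{\rm T}\rangle^2$, whereas (\ref{two}) gives
$N\propto\langle p_{\rm T}\rangle^3$. No choice of a constant $\lambda$, or of
any function $Q(W)$, can therefore restore (\ref{GS}) at high energies. Scaling
reappears after division by $p_{\rm T}$. At $y=0$,
\begin{equation}
\frac{dN}{d^3p}\simeq R^3\,\frac{G(x)}{x},\qquad x=\frac{p_{\rm T}}{p_*},
\label{volume}
\end{equation}
in the sense of (\ref{main}). By (\ref{Q}) and (\ref{pstar}), $p_*$ grows
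asymptotically as $W^{\hat\lambda/(2+\hat\lambda)}$, with
$\hat\lambda/(2+\hat\lambda)=\frac23\lambda/(2+\lambda)$. The right hand side of
(\ref{volume}) is thus a function of
\begin{equation}
\hat\tau=\frac{p_{\rm T}^2}{Q_0^2}\left(\frac{p_{\rm T}}{W}\right)^{\hat\lambda},
\qquad \hat\lambda=\frac{4\lambda}{6+\lambda}.
\label{lamhat}
\end{equation}
For $\lambda=0.3$ this gives $\hat\lambda\approx0.19$. The multiplicity still
grows as $W^{2\lambda/(2+\lambda)}$, with the original $\lambda$.

\section{Hadron spectra in heavy ion collisions}
\label{HI}

Hadronization introduces a new scale, and one might expect it to spoil
(\ref{volume}). To test this, we convert the plasma into hadrons on the isotherm
$T=T_{\rm f}$ by the Cooper--Frye prescription \cite{CF}. Let
$d\mathcal N(\boldsymbol k)$ be the rest frame density of a hadron species of
any mass, with energy $E_k$. We require only that it is fixed, isotropic and
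integrable. We take $\kappa\to\infty$ and $T_{\rm f}/p_*\to0$. Both conditions
hold when $W\to\infty$ at fixed $R$ and $T_{\rm f}$.

The isotherm is $\chi(\sigma)=RT_{\rm f}/\Theta(\sigma)$. Formulas (\ref{flux})
and (\ref{pT}) apply with $(\chi/R)(\epsilon,\boldsymbol k)$ replaced by the
physical $(E_k,\boldsymbol k)$, and with
\[
dm=a\left(\frac R\chi\right)^3d\mathcal N
=\frac{(Rp_*)^3}{8T_{\rm f}^3}\left(\frac{\Lambda}{\omega_*}\right)^3d\mathcal N .
\]
The factor $(\Lambda/\omega_*)^3$ tends to $1$ at every $\sigma$. It is at most
$1$ in the early layer, at most $e^{3/8}$ on $I$, and
$\lesssim(\kappa a)^{-1/2}$ in the late layer.

By (\ref{Lam}), $\chi$ rises monotonically to $2T_{\rm f}/p_*$ and then falls,
so $\int|\chi'|\,d\sigma\le4T_{\rm f}/p_*$. Outside the late layer the term
$\chi'$ in (\ref{flux}) therefore drops out in the limit. Within the late layer
the surface exists only where $\chi<1+\cos\sigma\le a^2$, and there
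$|\chi'|\le a/2$. The bracket in (\ref{flux}) is then bounded, and the whole
layer contributes a fraction $O(1/\kappa)$.

At fixed $\sigma$ we have $\theta\to\pi-\sigma$ and
$\chi p_*\to2T_{\rm f}a^{1/3}$, so that
$p_{\rm T}/p_*\to a^{5/3}(E_k+k_\theta)/(2T_{\rm f})$. Dominated convergence
gives, for every bounded continuous $\psi$,
\begin{multline}
\frac1{(Rp_*)^3}\int\psi\!\left(\frac{p_{\rm T}}{p_*}\right)dN_{\rm had}
\;\longrightarrow\\
\frac\pi4\int_0^\pi a\,d\sigma\int\frac{d\mathcal N}{T_{\rm f}^3}
\left(1+\frac{k_\theta}{E_k}\right)
\psi\!\left(a^{5/3}\,\frac{E_k+k_\theta}{2T_{\rm f}}\right).
\label{had}
\end{multline}
The right hand side depends on neither $W$ nor $R$. Each species thus obeys the
law (\ref{volume}), with the same $p_*$ and its own scaling function. For $\nu$
massless bosons in equilibrium, $T_{\rm f}$ cancels and one recovers (\ref{G}).

For nuclei, Ref.~\cite{P11} takes $Q_{\rm s}^2\propto A^{1/3}$, which means
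$Q^{2+\lambda}\propto A^{1/3}W^\lambda$. With $R\propto A^{1/3}$,
Eq.~(\ref{pstar}) gives $p_*^3\propto(W/A^{1/6})^{2\lambda/(2+\lambda)}$. In the
opaque limit $A^{-1}dN/d^3p$ is therefore a function of the single variable
\begin{equation}
\hat\tau_A=\frac{p_{\rm T}^2}{Q_0^2}
\left(\frac{A^{1/6}p_{\rm T}}{W}\right)^{4\lambda/(6+\lambda)} .
\end{equation}
The dependence on $A$ has almost disappeared, in line with the weak size
dependence of the effective temperature noted in Ref.~\cite{GGLO}. For
$\lambda=0.3$, passing from copper to gold raises $Q$ by $18\%$ but lowers $p_*$
by less than $2\%$.

\section{Conclusions}
\label{concl}

We have determined what rescattering does to geometrical scaling in a kinetic
model of a finite, expanding fireball. The multiplicity law of Ref.~\cite{P11}
holds at every opacity up to a bounded factor. The scaling of the spectrum in
its original form is lost at high energies, and is replaced by the volume law
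(\ref{volume}) with exponent $4\lambda/(6+\lambda)$. The scaling function is
given by (\ref{G}), including its normalization. Of the initial scaling function
only the moment $M_1$ is remembered, through $p_*$. Freeze-out changes the
scaling function but not the law.

These statements are proved for the collision term (\ref{RTA}) and the profile
(\ref{ic}), with GS assumed in the initial state. We expect other smooth
profiles and other conformal collision terms to change only $G$ and the constant
in $p_*$, because the exponents come from the early Bjorken stage and from the
invariance of ideal conformal hydrodynamics under $T\to{\rm const}\cdot T$. We
have not proved this. Also, the norm in (\ref{main}) does not control the far
tail $p_{\rm T}\gg p_*$.

We have made no comparison with data, and the new law is asymptotic. If $R$ is
identified with the radius used in Ref.~\cite{ASW}, the opacity defined there is
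$\hat\gamma=(4\kappa^3)^{1/4}$. The estimates of that paper then correspond to
$\kappa\approx0.5$ in pp and $\kappa\approx12$ in central Pb--Pb collisions.
Minimum bias pp collisions are thus on the transparent side, where (\ref{GS})
was found. Central heavy ion collisions are the place to look for the onset of
(\ref{volume}), by plotting $A^{-1}dN/d^3p$ against $\hat\tau_A$.

\begin{thebibliography}{99}
\bibitem{P11} M.~Praszalowicz, \emph{Geometrical scaling in hadronic
collisions}, arXiv:1104.1777.
\bibitem{MP} L.~McLerran, M.~Praszalowicz, Acta Phys. Polon. B \textbf{41}
(2010) 1917; \textbf{42} (2011) 99.
\bibitem{PF} M.~Praszalowicz, A.~Francuz, arXiv:1507.08186.
\bibitem{Gubser} S.~S.~Gubser, Phys. Rev. D \textbf{82} (2010) 085027;
S.~S.~Gubser, A.~Yarom, Nucl. Phys. B \textbf{846} (2011) 469.
\bibitem{Denicol} G.~S.~Denicol, U.~Heinz, M.~Martinez, J.~Noronha,
M.~Strickland, arXiv:1408.5646 and arXiv:1408.7048.
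\bibitem{GMS} G.~Giacalone, A.~Mazeliauskas, S.~Schlichting, Phys. Rev. Lett.
\textbf{123} (2019) 262301.
\bibitem{KWW} A.~Kurkela, U.~A.~Wiedemann, B.~Wu, Eur. Phys. J. C \textbf{79}
(2019) 965.
\bibitem{ASW} V.~E.~Ambru\c{s}, S.~Schlichting, C.~Werthmann, arXiv:2109.03290.
\bibitem{GGLO} F.~G.~Gardim, G.~Giacalone, M.~Luzum, J.-Y.~Ollitrault, Nature
Phys. \textbf{16} (2020) 615.
\bibitem{Rocha} G.~Soares Rocha, L.~Gavassino, M.~Singh, J.-F.~Paquet,
arXiv:2405.10401.
\bibitem{Muncinelli} C.~D.~Muncinelli \emph{et al.}, Phys. Rev. C \textbf{112}
(2025) 064922; T.~S.~Domingues, M.~Luzum, arXiv:2603.15891.
\bibitem{GBW} K.~Golec-Biernat, M.~W\"usthoff, Phys. Rev. D \textbf{59} (1998)
014017.
\bibitem{SGK} A.~M.~Sta\'sto, K.~Golec-Biernat, J.~Kwieci\'nski, Phys. Rev.
Lett. \textbf{86} (2001) 596.
\bibitem{GubserBK} S.~S.~Gubser, Phys. Rev. D \textbf{84} (2011) 085024.
\bibitem{AW} J.~L.~Anderson, H.~R.~Witting, Physica \textbf{74} (1974) 466.
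\bibitem{HM} D.~M.~Hofman, J.~Maldacena, JHEP \textbf{05} (2008) 012.
\bibitem{det} \emph{Asymptotic detectors in an expanding quantum fluid},
arXiv:2612.50880.
\bibitem{Baym} G.~Baym, Phys. Lett. B \textbf{138} (1984) 18.
\bibitem{CF} F.~Cooper, G.~Frye, Phys. Rev. D \textbf{10} (1974) 186.
\end{thebibliography}

\end{document}
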